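# Quasideterminants over division rings and their heights

Claude

*Autonomous unpublished manuscript*

## Introduction

The quasideterminants $|A|_{ij}$ of a matrix $A$ of order $n$ [GR] are rational functions of its entries. The number of nested inversions needed to write such a function is its height. Reutenauer [Re] proved that the height is $n-1$ when the entries are free variables over a commutative field.

For quaternions one inversion suffices. The main theorem of Gelfand, Retakh and Wilson [GRW, Theorem 3.3] expands $\nu(A^{ij})|A|_{ij}$, where $\nu$ is the norm, as a sum over paths through the rows and columns of $A$. They note that this extends to algebras with an anti-involution whose symmetric elements are central. Among central simple algebras, that condition allows only degrees $1$ and $2$. The later formulas in [KK, GW] also stay within quaternion algebras.

In this paper we extend the theorem to all degrees and show where it stops.

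Our Theorem 2.3 gives the expansion over every central simple algebra with anti-involution, in every characteristic. For quaternions it reduces to the formula of [GRW] term by term. In general a path may visit each row and column a bounded number of times, and we find the exact bound. Theorem 2.4 needs no anti-involution and has the least possible central denominator. That some formula with one inversion exists follows from the Cayley–Hamilton theorem; the point here is its form. For related expansions of block matrices see [GTJ], where the inversions are nested, and [KL], where determinants are expanded using the same diagonal variables as below.

Our main results concern an arbitrary division ring $D$, with or without an anti-involution. We allow formulas to contain conjugates and arbitrary constants from $D$. Theorem 4.1 says that $|A|_{ij}$ is a ratio of polynomials if and only if $D$ has finite dimension over its center $k$. Theorem 4.2 computes the least height $h_n(D)$ of a formula for $|A|_{ij}$. For $n\ge 2$ and infinite $k$,
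$$
h_n(D)=\begin{cases}1&\text{if }\dim_kD<\infty,\\ n-1&\text{if }\dim_kD=\infty.\end{cases}
$$
Thus nothing occurs between the quaternionic case and the free case. For finite $k$ we obtain the same values for formulas that remain valid after a central variable is adjoined. Without that requirement we leave the exact height for finite $k$ open.

The lower bound follows Reutenauer's plan, which goes back to Eggan [E]: one bounds the height by a complexity of linear representations that cannot grow on passing to subquotients. We use a simpler complexity, a linear analogue of directed pathwidth (see [Gr] for graphs). Herbera and Sánchez [HS, Introduction] asked for an extension of Reutenauer's theorem from commutative fields to arbitrary skew fields. Theorem 5.1 provides it.

## I. Preliminary

### 1.1. Central simple algebras

An anti-involution of a ring $D$ is an additive map $x\mapsto\bar x$ with $\overline{xy}=\bar y\bar x$ and $\bar{\bar x}=x$. We write $k$ for the center of $D$ and $F$ for the subfield of $k$ fixed by the anti-involution, so that $[k:F]\le2$. If no anti-involution is given, we put $F=k$ and omit all barred symbols. The conjugate transpose of a matrix $B$ is denoted by $B^*$.

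Let $D$ be central simple of degree $d$. Over the separable closure $k_s$ it becomes $M(d,k_s)$, and the reduced norm $N$ of a square matrix over $D$ becomes the determinant.

An anti-involution is *unitary* if $F\ne k$. If $F=k$, then over $k_s$ it has the form $\bar x=\Omega^{-1}x^t\Omega$. It is *symplectic* if $\Omega$ is alternating and *orthogonal* otherwise [KMRT, §2]. Put
$$
e=d/2\ \text{ in the symplectic case},\qquad e=d\ \text{ in the other cases}.
$$
Thus $e=1$ exactly for fields and for quaternion algebras with their standard conjugation.

### 1.2. Quasideterminants and heights

Let $A=(a_{pq})$ have order $n\ge2$, and let $A^{ij}$ be $A$ without row $i$ and column $j$. The quasideterminant is defined when $A^{ij}$ is invertible, by
$$
|A|_{ij}=a_{ij}-\sum_{p\ne i,\ q\ne j}a_{iq}\,\big((A^{ij})^{-1}\big)_{qp}\,a_{pj}.\tag{1.1}
$$
Permuting rows and columns, we may take $i=j=1$ whenever convenient.

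Let $D$ be a division ring. An *expression* is built from the symbols $x_{pq}$, $\bar x_{pq}$ and elements of $D$ by addition, multiplication and inversion. Its *height* is the largest number of nested inversions in it. Allowing conjugation of subexpressions would give nothing new, since bars can be moved to the variables.

**Definition 1.1.** An expression $f$ is a *formula for $|A|_{ij}$ over $D$* if $f(A)$ and $|A|_{ij}$ are both defined for at least one $A\in M(n,D)$, and they are equal whenever both are defined. The least height of such a formula is $h_n(D)$.

**Example 1.2.** By block inversion, the entries of $B^{-1}$ are polynomials in the entries of $B$, the entries of $(B^{11})^{-1}$, and $|B|_{11}^{-1}$. For $B$ of order $r$ this gives expressions of height $r$, defined when all principal submatrices of $B$ are invertible. Hence $h_n(D)\le n-1$.

### 1.3. Polynomials over a division ring

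A *polynomial* in variables $y_1,y_2,\dots$ will mean an element of the free product
$$
D*_kk\langle y_1,\bar y_1,y_2,\bar y_2,\dots\rangle .
$$
This ring is a direct sum over words in the independent letters $y_s,\bar y_s$. The summand of a word of length $l$ is $D^{\otimes_k(l+1)}$. In evaluating a polynomial on $D$, we give $\bar y_s$ the conjugate of the value of $y_s$.

**Theorem 1.3** (Amitsur [Am]; see also [M]). *If $D$ is a division ring with $\dim_kD=\infty$, a polynomial without barred letters that vanishes identically on $D$ is zero.*

The version with conjugates is also known (cf. [Ro, Ch]). We include a proof.

**Lemma 1.4.** *If $D$ is a division ring with $\dim_kD=\infty$, every polynomial that vanishes identically on $D$ is zero.*

*Proof.* The simple ring $D\otimes_kD^{op}$ acts on $D$ by $(u\otimes v)(x)=uxv$. Consider those $\theta$ in this ring for which there is a $\theta'$ with $\theta(\bar x)=\theta'(x)$ for all $x$. They form a two-sided ideal, because $u\bar xv=\overline{\bar vx\bar u}$.

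Suppose the ideal contains $1$, so that $\bar x=\theta'(x)$. Then $\theta'(y_1y_2)-\theta'(y_2)\theta'(y_1)$ vanishes on $D$. Its component $\theta'(y_1y_2)$ on the word $y_1y_2$ is nonzero, contrary to Theorem 1.3. Hence the ideal is zero. In particular:

$(*)$ if $\theta'(x)+\theta(\bar x)=0$ for all $x$, then both summands vanish identically.

Now let $g\ne0$ vanish on $D$ and have degree $l\ge1$. Take $l$ copies $y^{(1)},\dots,y^{(l)}$ of its tuple of variables and form
$$
\sum_{S\subset\{1,\dots,l\}}(-1)^{l-|S|}\,g\Big(\sum_{s\in S}y^{(s)}\Big).
$$
This polynomial vanishes on $D$, and each of its words contains exactly one letter from each copy. It is nonzero, since the words in which the copies appear in their natural order reproduce the top component of $g$.

Choose a word with nonzero component, and set to zero all variables that occur in it neither with nor without a bar. What remains is a nonzero identity in $l$ variables, each occurring exactly once in every word. Apply $(*)$ to each variable in turn, with the others fixed. It shows that the words with a given set of barred variables form an identity by themselves. After replacing those variables by their conjugates, Theorem 1.3 shows that each of these identities is zero. This is a contradiction. $\square$

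## II. Quasideterminants over central simple algebras

In this section $D$ is central simple of degree $d$. It need not be a division ring.

### 2.1. Norms of matrices

Suppose $D$ has an anti-involution, and let $B$ be a square matrix over $D$. Attach a central variable $s_p$ to each row and a central variable $t_q$ to each column. Put
$$
\mathcal H_B=\begin{pmatrix}\operatorname{diag}(s_p)&B\\-B^*&\operatorname{diag}(t_q)\end{pmatrix}.
$$
The polynomial $N(\mathcal H_B)\in k[s,t]$ has degree $d$ in each variable. It is *monic*: the product of the highest powers of all the variables has coefficient $1$.

In the orthogonal and unitary cases put $\Phi_B=N(\mathcal H_B)$. In the symplectic case let $\Phi_B$ be the monic square root of $N(\mathcal H_B)$. Define the *norm* $\nu(B)=\Phi_B(0)$.

**Proposition 2.1.** *The polynomial $\Phi_B\in k[s,t]$ exists and has degree $e$ in each variable. There is a matrix $G$ over $(D\otimes_k k_s)[s,t]$ with $G\mathcal H_B=\Phi_B\cdot1$. In the symplectic case $\nu(B)=N(B)$, and otherwise $\nu(B)=N(B)N(B^*)$.*

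*Proof.* Extend scalars to $k_s$. In the orthogonal and unitary cases take $G$ to be the adjugate matrix.

In the symplectic case let $\Theta$ be block diagonal, with a block $\Omega$ for each row of $B$ and a block $-\Omega$ for each column. Since $\Omega\bar x=-(\Omega x)^t$, the matrix $\Theta\mathcal H_B$ is alternating, in characteristic $2$ as well. So
$$
\Phi_B=\operatorname{Pf}(\Theta\mathcal H_B)/\operatorname{Pf}(\Theta)
$$
is a monic square root of $N(\mathcal H_B)$. Such a root is unique, hence Galois invariant, and so it lies in $k[s,t]$. The Pfaffian adjugate gives $G$.

At $s=t=0$ the two diagonal blocks vanish, so $\Phi_B(0)=\kappa N(B)$ with $\kappa$ depending only on the order of $B$. For $B=1$ we have $\Phi_B=\prod_p(s_pt_p+1)^e$. Thus $\kappa=1$. $\square$

### 2.2. Path expansions

We write $[u]\Phi$ for the coefficient of a monomial $u$ in $\Phi$. The following lemma is a form of the Cayley–Hamilton theorem in several variables.

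**Lemma 2.2.** *Let $H=(h_{uv})$ be an invertible matrix over a $k$-algebra, and let $T=\operatorname{diag}(t_u)$ with central variables $t_u$. Suppose that $G(T+H)=\Phi\cdot1$, where $\Phi\in k[t]$ and $G$ is polynomial in $t$. Then*
$$
\Phi(0)(H^{-1})_{uv}=\sum_{l\ge0}(-1)^l\sum_{u=u_0,u_1,\dots,u_l=v}\big([t_{u_0}\cdots t_{u_l}]\Phi\big)\,h_{u_0u_1}\cdots h_{u_{l-1}u_l}.
$$

*Proof.* In the ring of formal series in the $t_u$ whose exponents are bounded above,
$$
G=\Phi\,(T+H)^{-1}=\Phi\sum_{l\ge0}(-1)^lT^{-1}(HT^{-1})^l .
$$
Take constant terms and use $G(0)H=\Phi(0)\cdot1$. $\square$

Let $I=(i_1,\dots,i_l)$ and $J=(j_1,\dots,j_l)$ be sequences in $\{1,\dots,n\}$ with $i_1=i$, $j_1=j$, and $i_r\ne i$, $j_r\neq j$ for $r\ge2$. Unlike [GRW], we allow repetitions. Put
$$
m_{I,J}(A)=a_{i_1j_2}\bar a_{i_2j_2}a_{i_2j_3}\cdots\bar a_{i_lj_l}a_{i_lj_1},\qquad
\nu_{I,J}(A)=[s_{i_2}\cdots s_{i_l}t_{j_2}\cdots t_{j_l}]\,\Phi_{A^{ij}}.
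$$
For $l=1$ these are $a_{ij}$ and $\nu(A^{ij})$.

**Theorem 2.3.** *Let $D$ be any central simple algebra with anti-involution. Whenever $|A|_{ij}$ is defined, $\nu(A^{ij})\ne0$ and*
$$
\nu(A^{ij})\,|A|_{ij}=\sum_{I,J}(-1)^{l-1}\,\nu_{I,J}(A)\,m_{I,J}(A).\tag{2.1}
$$
*The sum is over the pairs $I,J$ of a common length $l$ in which no index occurs more than $e$ times in either sequence.*

*Proof.* Put $B=A^{ij}$. By Proposition 2.1, $\nu(B)\neq0$, and Lemma 2.2 applies over $D\otimes_k k_s$ to $\Phi_B$ and
$$
H=\begin{pmatrix}0&B\\-B^*&0\end{pmatrix}.
$$
The lower left block of $H^{-1}$ is $B^{-1}$. A path from a column to a row with nonzero weight alternates between columns and rows, so it has the form $j_2,i_2,j_3,\dots,j_l,i_l$. It has $2l-3$ steps, of which $l-1$ use the block $-B^*$. Its contribution to $\nu(B)(B^{-1})_{j_2i_l}$ is therefore
$$
(-1)^{l}\,\nu_{I,J}(A)\,\bar a_{i_2j_2}a_{i_2j_3}\cdots\bar a_{i_lj_l}.
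$$
Substitute this in (1.1). The coefficient $\nu_{I,J}(A)$ is zero if an index occurs more than $e$ times. $\square$

**Theorem 2.4.** *Let $D$ be any central simple algebra, and put $\Psi=N(\operatorname{diag}(t_2,\dots,t_n)+A^{11})$. Whenever $|A|_{11}$ is defined,*
$$
N(A^{11})\,|A|_{11}=N(A^{11})\,a_{11}+\sum(-1)^l\big([t_{p_1}\cdots t_{p_l}]\Psi\big)\,a_{1p_1}a_{p_1p_2}\cdots a_{p_l1}.\tag{2.2}
$$
*The sum is over the nonempty sequences in $\{2,\dots,n\}$ in which no index occurs more than $d$ times.*

*Proof.* Apply Lemma 2.2 to $H=A^{11}$ and $\Psi$, with $G$ the adjugate over $k_s$, and substitute in (1.1). $\square$

**Examples 2.5.**

1) Let $D=\mathbb H$. Then $e=1$, so $I$ and $J$ have no repetitions. Let $C$ be the submatrix of $A$ complementary to $I,J$. As a polynomial in the remaining variables, the coefficient of $(s_{i_2}\cdots s_{i_l}t_{j_2}\cdots t_{j_l})^2$ in $N(\mathcal H_{A^{ij}})$ is $N(\mathcal H_C)$. Taking monic square roots gives $\nu_{I,J}(A)=\nu(C)$, the Study determinant of $C$. So (2.1) is exactly formula (3.1) of [GRW].

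2) Let $D$ have degree $4$, with a symplectic anti-involution, and let $\operatorname{char}k\ne2$. For $n=2$, with $\operatorname{Trd}$ the reduced trace,
$$
N(a_{22})|A|_{11}=N(a_{22})a_{11}-\tfrac12\operatorname{Trd}(a_{22}\bar a_{22})\,a_{12}\bar a_{22}a_{21}+a_{12}\bar a_{22}a_{22}\bar a_{22}a_{21}.
$$

### 2.3. Sharpness

The next proposition shows that the denominator $N(A^{ij})$ and the bound $e$ are optimal. It also explains why coefficients such as traces must appear beyond the quaternions.

**Proposition 2.6.** *Let $k$ be infinite.*

*i) Let $g:M(n,D)\to k$ and $Q:M(n,D)\to D$ be polynomial in the coordinates over $k$, with $g(A)|A|_{11}=Q(A)$ whenever $|A|_{11}$ is defined. Then $N(A^{11})$ divides $g$.*

*ii) The bound $e$ in Theorem 2.3 cannot be lowered, even if the coefficients are allowed to be arbitrary $k$-valued functions of $A$.*

*iii) Let $e\ge2$. Let $P,Q$ be polynomials in the $a_{pq},\bar a_{pq}$ with coefficients in $k$, with $P(A)|A|_{11}=Q(A)$ whenever $|A|_{11}$ is defined. Then $P$ vanishes at $\operatorname{diag}(0,1,\dots,1)$, although $|A|_{11}$ is defined there.*

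*Proof.* i) Extend scalars to an algebraic closure and write $|A|_{11}=a_{11}-rB^{-1}c$. Then $\det B$ divides the entries of $g\cdot r\operatorname{adj}(B)c$. It is irreducible, and the entries of $r\operatorname{adj}(B)c$ are nonzero and have smaller degree in $B$. So $\det B$ divides $g$.

For ii) and iii), choose an invertible $a\in D$ such that $z=a\bar a$ has at least $e$ distinct eigenvalues. This is a Zariski open condition and $F$ is infinite, so it is enough to satisfy it over an algebraic closure of $F$. Let $x$ be a generic diagonal matrix of order $e$.

- In the orthogonal case the anti-involution becomes transposition. Take $a=x$.
- In the unitary case it becomes $(u,v)\mapsto(v^t,u^t)$ on pairs of matrices. Take $a=(x,1)$.
- In the symplectic case it sends $\operatorname{diag}(u,v)$ to $\operatorname{diag}(v^t,u^t)$. Take $a=\operatorname{diag}(x,1)$.

ii) Let $A=\left(\begin{smallmatrix}0&1\\1&a\end{smallmatrix}\right)\oplus1_{n-2}$, so that $|A|_{11}=-a^{-1}$. The nonzero monomials $m_{I,J}(A)$ are $\bar az^{r-1}$, where $r\ge1$ is the number of occurrences of the index $2$. If those with $r<e$ sufficed, $1$ would be a linear combination of $z,\dots,z^{e-1}$. This contradicts the choice of $z$.

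iii) For $u\in D$ and $\beta,\gamma,\sigma,\tau\in F$, take $A=\left(\begin{smallmatrix}0&\beta u\\\gamma&\tau+\sigma z\end{smallmatrix}\right)\oplus1_{n-2}$. The equation
$$
-\beta\gamma\,P(A)\,u=Q(A)(\tau+\sigma z)
$$
holds on a dense set, hence in $D[\beta,\gamma,\sigma,\tau]$. At $\beta=\gamma=0$ we have $P(A)=p(\tau+\sigma z)$, where $p$ is a polynomial over $k$ independent of $u$.

Suppose $p\ne0$, of degree $l$. Take the coefficient of $\beta\gamma$, then its part of degree $l$ in $\sigma,\tau$, and put $\sigma=1$. This gives $(\tau+z)^lu\in D[\tau](\tau+z)$. The map $\sum c_r\tau^r\mapsto\sum c_r(-z)^r$ kills this left ideal and sends $(\tau+z)^lu$ to $(\operatorname{ad}z)^lu$. So $\operatorname{ad}z$ is nilpotent, which is impossible since $z$ has two distinct eigenvalues. Hence $p=0$, and $P(\operatorname{diag}(0,1,\dots,1))=p(1)=0$. $\square$

## III. Width of noncommutative series

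### 3.1. Width of a representation

Let $E$ be a division ring and $\Sigma$ a finite alphabet. A *representation* is a finite-dimensional right $E$-space $V$ with endomorphisms $\mu(t)$, $t\in\Sigma$. For a subspace $W$ put $\mu W=\sum_t\mu(t)W$.

**Definition 3.1.** The *width* of $V$ is
$$
\operatorname{wd}V=\min\ \max_{l}\ \dim\big((V_{l-1}+\mu V_l)/V_{l-1}\big),
$$
where the minimum is over complete flags $0=V_0\subset V_1\subset\dots\subset V$. The flags need not be invariant. The zero space has width $0$.

**Lemma 3.2.** *If $W\subset V$ is invariant, then $\operatorname{wd}V=\max(\operatorname{wd}W,\operatorname{wd}V/W)$.*

*Proof.* Following a flag of $W$ by the preimage of a flag of $V/W$ gives the inequality $\le$.

Conversely, take a complete flag $(V_l)$ of $V$ and put $Q_l=(V_{l-1}+\mu V_l)/V_{l-1}$. The spaces $W_l=W\cap V_l$ form a complete flag of $W$ with repetitions. Since $\mu W_l\subset W$, the space $(W_{l-1}+\mu W_l)/W_{l-1}$ embeds in $Q_l$. The images of the $V_l$ form a complete flag of $V/W$ with repetitions, and the corresponding space for this flag is a quotient of $Q_l$. $\square$

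### 3.2. Width and inversion

Let $E\langle\langle\Sigma\rangle\rangle$ be the ring of formal series in the letters of $\Sigma$, which commute with $E$ but not with each other. Identify a representation $V$ with a space of columns and put $M=\sum_t\mu(t)t$. A series $f$ is *realized* in $V$ if
$$
f=\lambda(1-M)^{-1}\gamma
$$
for a row $\lambda$ and a column $\gamma$ over $E$. Equivalently, the coefficient of each word $w$ in $f$ is $\lambda\mu(w)\gamma$. Let $\mathcal W_h$ be the set of series realized in representations of width at most $h$.

**Proposition 3.3.** *The set $\mathcal W_h$ is a subring containing $E$ and $\Sigma$. If $f\in\mathcal W_h$ has nonzero constant term, then $f^{-1}\in\mathcal W_{h+1}$.*

*Proof.* Constants and letters are realized by strictly triangular matrices $M$, and these have width $0$. A sum is realized in a direct sum. A product $f_1f_2$ is realized by
$$
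\lambda=(\lambda_1,0),\qquad M=\begin{pmatrix}M_1&\gamma_1\lambda_2M_2\\0&M_2\end{pmatrix},\qquad\gamma=\begin{pmatrix}\gamma_1\lambda_2\gamma_2\\\gamma_2\end{pmatrix}.
$$
The first assertion now follows from Lemma 3.2.

For the second, multiply $f$ by a constant so that $\lambda\gamma=1$, and put $M'=M-\gamma\lambda M$. The corresponding endomorphisms satisfy $\mu'W\subset\mu W+\gamma E$ for every subspace $W$. So the width grows by at most one, and the entries of $(1-M')^{-1}\gamma$ lie in $\mathcal W_{h+1}$. We have
$$
(1-M')(1-M)^{-1}\gamma=\gamma+\gamma\lambda M(1-M)^{-1}\gamma=\gamma f .
$$
Hence $f^{-1}=\lambda(1-M)\cdot(1-M')^{-1}\gamma$, which lies in the ring $\mathcal W_{h+1}$. $\square$

**Proposition 3.4.** *Let $B$ be an invertible matrix of order $m\ge1$ over $E$. Let $Z=(z_{pq}t_{pq})$, where the $z_{pq}\in E$ are nonzero and $\Sigma$ consists of the $m^2$ distinct letters $t_{pq}$. For any nonzero row $r$ and nonzero column $c$ over $E$,*
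$$
r(B+Z)^{-1}c\notin\mathcal W_{m-1}.
$$

*Proof.* The series is realized in $W=E^m$ by $\lambda_0=r$, $M_0=-B^{-1}Z$ and $\gamma_0=B^{-1}c$. Let $\varepsilon_p$ be the standard basis. If $v\in W$ has $v_q\ne0$, the vectors
$$
\mu_0(t_{pq})v=-B^{-1}\varepsilon_pz_{pq}v_q,\qquad p=1,\dots,m,
$$
span $W$. So $\mu_0(vE)=W$ for every $v\ne0$. The first step of any flag then shows that $\operatorname{wd}W=m$.

Let $(V,\mu,\lambda,\gamma)$ be another realization, and let $V'$ be the invariant subspace spanned by the vectors $\mu(w)\gamma$. Define $V'\to W$ by
$$
\sum_w\mu(w)\gamma\,\xi_w\ \mapsto\ v=\sum_w\mu_0(w)\gamma_0\,\xi_w\qquad(\xi_w\in E).
$$
If the sum on the left is zero, then $\lambda_0\mu_0(t)v=0$ for every letter $t$, because both realizations give the same series. Since $\lambda_0\neq0$, this forces $v=0$. So the map is well defined.

It commutes with the letters, and its image contains $\gamma_0\ne0$, so it is onto. Lemma 3.2 gives $\operatorname{wd}V\ge\operatorname{wd}V'\ge m$. $\square$

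## IV. Quasideterminants over division rings

In this section $D$ is a division ring, with or without an anti-involution, and $n\ge2$. Polynomials are understood as in 1.3.

### 4.1. Ratios of polynomials

**Theorem 4.1.** *For every division ring $D$ the following are equivalent:*

*i) $\dim_kD<\infty$;*

*ii) there are polynomials $P,Q$, with $P$ not identically zero on $M(n,D)$, such that $P(A)|A|_{ij}=Q(A)$ whenever $|A|_{ij}$ is defined;*

*iii) there is a polynomial $G(A,w)$, not identically zero on $M(n,D)\times D$, such that $G(A,|A|_{ij})=0$ whenever $|A|_{ij}$ is defined.*

*Proof.* Take $i=j=1$. If i) holds, then $D\otimes_kD^{op}=\operatorname{End}_kD$. So every coordinate function $D\to k$ has the form $x\mapsto\sum u_sxv_s$, and the coefficients in (2.2) are polynomials. This gives ii). Taking $G=Pw-Q$ shows that ii) implies iii).

Assume iii), and suppose that $\dim_kD=\infty$. We first reduce to order $2$. Choose $(A,w)$ with $G(A,w)\ne0$, and let $C$ be the lower right block of $A$ of order $n-2$.

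We may assume that $C$ is invertible. Indeed, write $C=U\operatorname{diag}(1,\dots,1,0,\dots,0)V$ with $U,V$ invertible, and let $l>\deg G$. Since $D$ is infinite, we can choose $\xi_1,\dots,\xi_l$ successively so that no nonempty subsum $\xi_S$ equals $0$ or $-1$. Then $C+U\xi_SV$ is invertible for $S\ne\emptyset$. Regard $G$ as a function of this block alone. Its $l$-fold difference vanishes:
$$
\sum_{S\subset\{1,\dots,l\}}(-1)^{|S|}G(C+U\xi_SV)=0.
$$
So some term with $S\ne\emptyset$ is nonzero.

Now fix all entries outside the upper left $2\times2$ block. The Schur complement $A'$ of $C$ differs from that block by a constant matrix. By block elimination, $|A|_{11}$ is defined exactly when $a'_{22}\ne0$, and then it equals $|A'|_{11}$. Use the variables
$$
w,\qquad \alpha=a'_{11}-w,\qquad\beta=a'_{12},\qquad\gamma=a'_{21},\qquad\delta=a'_{22}.
$$
In these variables $G$ becomes a nonzero polynomial that vanishes whenever $\delta\ne0$ and $\alpha=\beta\delta^{-1}\gamma$.

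Substitute $\alpha=u\delta v$, $\beta=u\delta$, $\gamma=\delta v$, with new variables $u,v$, and call the result $G'$. The ten letters are replaced by the words
$$
w,\ \ \delta,\ \ u\delta,\ \ \delta v,\ \ u\delta v,\qquad\bar w,\ \ \bar\delta,\ \ \bar\delta\bar u,\ \ \bar v\bar\delta,\ \ \bar v\bar\delta\bar u .
$$
A product of these words factors uniquely: $u$ and $\bar v$ belong with the next letter, and $v$ and $\bar u$ with the preceding one. So distinct words go to distinct words. On the summand of each word, the substitution only inserts tensor factors $1$. Hence $G'\ne0$.

But then $G'\delta$ is a nonzero polynomial vanishing identically on $D$, contrary to Lemma 1.4. $\square$

### 4.2. Heights

**Theorem 4.2.** *Let $D$ be a division ring with infinite center $k$. Then $h_n(D)=1$ if $\dim_kD<\infty$, and $h_n(D)=n-1$ otherwise.*

*Proof.* The field $F$ is infinite. Let $\dim_kD<\infty$. As in the proof of Theorem 4.1, (2.2) gives a formula of height $1$. A formula of height $0$, evaluated at $\left(\begin{smallmatrix}0&1\\1&\tau\end{smallmatrix}\right)\oplus1_{n-2}$, would make $\tau^{-1}$ a polynomial function of $\tau\in F\setminus\{0\}$. This is impossible.

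Now let $\dim_kD=\infty$, and let $f$ be a formula of height $h$. By Example 1.2 it is enough to show that $h\ge n-1$. Choose $A$ at which both $f$ and the quasideterminant are defined. The first two steps below are the usual passage from rational identities to formal ones, as in [Am1, B, Ro].

*Step 1.* Let $C=(c_{pq})\in M(n,D)$ and let $\tau$ be a central variable. Substitute $a_{pq}+\tau c_{pq}$ for $x_{pq}$ and $\bar a_{pq}+\tau\bar c_{pq}$ for $\bar x_{pq}$. Every inversion in $f$ and in (1.1) can be carried out in $D[[\tau]]$. We claim that
$$
f(A+\tau C)=|A+\tau C|_{ij}\quad\text{in }D[[\tau]].\tag{4.1}
$$

The values of the subexpressions of $f$, together with the entries of $((A+\tau C)^{ij})^{-1}$, are finitely many elements of the division ring $D(\tau)\subset D((\tau))$. For $\tau_0\in F$, the central element $\tau-\tau_0$ defines a discrete valuation of $D(\tau)$ with residue ring $D$. A nonzero element of $D[\tau]$ has finitely many central roots. So a nonzero element of $D(\tau)$ is a unit for all but finitely many of these valuations.

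Passing to residues, we see that $f$ and the quasideterminant are both defined at $A+\tau_0C$ for all but finitely many $\tau_0\in F$. They agree there. So the difference of the two sides of (4.1) has residue zero for infinitely many $\tau_0$, and hence is zero.

In particular, take $C$ with all entries $1$ and replace $A$ by a suitable $A+\tau_0C$. We may then assume that all entries of $A$ are nonzero. The argument above gives (4.1) for this new $A$ and every $C$.

*Step 2.* Let $Y=(y_{pq})$, and let $\widehat{\mathcal P}$ be the completion, by degree, of the ring of polynomials in the $y_{pq},\bar y_{pq}$. A square matrix over $\widehat{\mathcal P}$ with invertible constant term is invertible. So
$$
g=f(A+Y)-|A+Y|_{ij}
$$
is defined in $\widehat{\mathcal P}$. Let $g_l$ be its homogeneous components. By (4.1), $\sum_lg_l(C)\tau^l=0$ for every $C$. Thus each $g_l$ vanishes identically on $D$, and Lemma 1.4 gives $g=0$.

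*Step 3.* Let $\Sigma=\{t_{pq}:p\ne i,\ q\ne j\}$. Map $\widehat{\mathcal P}$ to $D\langle\langle\Sigma\rangle\rangle$ by fixing $D$, sending $y_{pq}$ to $t_{pq}$ for $p\ne i$, $q\ne j$, and sending all other letters, including the barred ones, to zero.

By Proposition 3.3 and induction on the expression, the image of $f(A+Y)$ lies in $\mathcal W_h$. By Step 2 this image equals
$$
a_{ij}-r\big(A^{ij}+(t_{pq})\big)^{-1}c,
$$
where $r$ and $c$ are row $i$ and column $j$ of $A$ without the entry $a_{ij}$. Both are nonzero. Proposition 3.4 with $m=n-1$ gives $h\ge n-1$. $\square$

**Examples 4.3.**

1) For the skew field of fractions of the complex Weyl algebra, $h_n=n-1$. This holds although each individual element is a ratio of two differential operators.

2) Let $D$ be a division ring that is an infinite tensor product of quaternion algebras over a field $k$. Then $h_n(D)=n-1$, although $h_n=1$ for every finite subproduct.

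**Remark.** The lower bound $n-1$ persists for formulas required to hold only on Hermitian matrices. Take $A$ and $C$ Hermitian in Step 1, and replace $Y$ by $Y+Y^*$ in Steps 2 and 3.

**Corollary 4.4.** *Let $D$ be any division ring, and put $\bar\tau=\tau$. The least height of an expression with constants in $D$ that is a formula for $|A|_{ij}$ over $D(\tau)$ is $1$ if $\dim_kD<\infty$, and $n-1$ otherwise.*

*Proof.* The formulas given by (2.2) and Example 1.2 remain valid over $D(\tau)$. The center of $D(\tau)$ is infinite. If $D(\tau)$ has finite dimension over its center, it satisfies a standard polynomial identity. Then so does $D$, and $\dim_kD<\infty$ by Theorem 1.3. The lower bounds now follow from Theorem 4.2 applied to $D(\tau)$. $\square$

We have not determined $h_n(D)$ itself for infinite $D$ with finite center. Step 1 is the only obstacle. The theorems on generalized rational identities in [Ro, TT] also assume an infinite center.

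## V. Free skew fields

Let $D$ be any division ring, and let $\mathcal X$ be a set containing $n^2$ distinct elements $x_{pq}$. Let $R$ be the ring generated by $D$ and $\mathcal X$, subject to one of the following systems of relations for all $x\in\mathcal X$:

a) $xc=cx$ for $c$ in a fixed division subring $K\subset D$;

b) $xc=\sigma_x(c)x+\delta_x(c)$ for $c\in D$, where $\sigma_x$ is an automorphism of $D$ and $\delta_x$ is a $\sigma_x$-derivation.

A matrix of order $m$ is *full* if it is not a product of an $m\times(m-1)$ matrix and an $(m-1)\times m$ matrix. We use the following results of Cohn [Co, Chapters 4 and 5].

- The ring $R$ is a free ideal ring. In case a) it is a tensor ring, and in case b) it is a coproduct over $D$ of principal ideal domains.
- Inverting universally all full matrices over a free ideal ring $R$ gives a division ring $U\supset R$, its universal field of fractions.
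- Division rings with a common division subring can be amalgamated over it in a division ring.

Put $U_0=R$, and let $U_{h+1}$ be the subring generated by $U_h$ and the inverses of its nonzero elements. The height of $f\in U$ is the least $h$ with $f\in U_h$.

**Theorem 5.1.** *The matrix $X=(x_{pq})$ is invertible over $U$. Every entry of $X^{-1}$ has height $n$, and every quasideterminant of $X$ has height $n-1$.*

In case a) with $D=K$ commutative, this is Reutenauer's theorem [Re, Theorem 2.1].

*Proof.* In case a) put $E=U$ and $z_{pq}=1$. In case b), amalgamate $U$ over $D$ with the fields of fractions of the skew polynomial rings $D[z_{pq};\sigma_{x_{pq}}]$, and call the result $E$. In both cases, for any elements $t_{pq}$ commuting with $E$, the substitution
$$
x_{pq}\mapsto x_{pq}+z_{pq}t_{pq}\tag{5.1}
$$
respects the relations of $R$. Here $D$ and the other generators are fixed.

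First take $t_{pp}=\tau^{-1}$, and $t_{pq}=0$ for $p\ne q$. The image of $X$ is invertible over $E((\tau))$. So $X$ is full, and hence invertible over $U$. The same argument applies to every square submatrix of $X$. By Example 1.2, the entries of $X^{-1}$ lie in $U_n$ and the quasideterminants lie in $U_{n-1}$.

Next take the $t_{pq}$ to be the letters of $\Sigma$. Then (5.1) defines a homomorphism $\varphi:R\to E\langle\langle\Sigma\rangle\rangle$ whose constant term is the inclusion $R\subset E$. The image of a full matrix has invertible constant term, so it is invertible. Therefore $\varphi$ extends to $U$.

The extension sends nonzero elements to units, so Proposition 3.3 gives $\varphi(U_h)\subset\mathcal W_h$. The image of $X^{-1}$ is $(X+Z)^{-1}$, where $Z=(z_{pq}t_{pq})$. By Proposition 3.4 none of its entries lies in $\mathcal W_{n-1}$. So every entry of $X^{-1}$ has height $n$.

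Finally $(X^{-1})_{ji}=|X|_{ij}^{-1}$, so $|X|_{ij}$ has height at least $n-1$. $\square$
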